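\documentclass{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}

\newcommand{\bpi}{\mathbf{\Pi}^0_2}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\baire}{\omega^{\omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the $\bpi$ Characterization of\\ Quasi-Polish Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the definitions, of de Brecht's theorem that the quasi-Polish subspaces of a quasi-Polish space are exactly its $\bpi$-subsets. In one direction we write down a $\bpi$ definition of the subspace and verify it with one nested sequence of balls. In the other we build a complete quasi-metric from neighborhoods that are closed in the symmetrized topology. Both directions are proved in their original generality. The first argument also applies to open images and admissible representations. An example shows that it needs a countable basis, which answers a question of de Brecht.
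\end{abstract}

\end{frontmatter}

\section{Introduction}

A classical theorem says that the Polish subspaces of a Polish space are its $G_\delta$-subsets \cite[Theorem 3.11]{kechris}. M. de Brecht \cite{debrecht} carried this result over to the non-Hausdorff setting, with complete quasi-metrics in place of complete metrics and level $\bpi$ of V. Selivanov's Borel hierarchy \cite{selivanov} in place of $G_\delta$. His theorem states that a subspace of a quasi-Polish space is quasi-Polish if and only if it is $\bpi$. It identifies the quasi-Polish spaces with the $\bpi$-subspaces of $\Pw$, and much of the later theory rests on this identification.

The proof in \cite[Theorems 19--23]{debrecht} follows the classical plan. To show that a complete subspace is $\bpi$, it proves an extension theorem for partial continuous functions, computes the complexity of the domain of the extension, and recovers the subspace as an equalizer. For the converse, it adds to the quasi-metric a series of terms, each defined by three cases, and then checks compatibility and completeness term by term.

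Later treatments have mostly worked around this step. R. Chen \cite{chen} gives a concise development of the theory, including a subspace theorem, but takes the $\bpi$ description as the definition and does not treat quasi-metrics. Complete quasi-metrics have been related to the other descriptions through domains of formal balls \cite{goubault_ng,lcs} and, by Y. Kaneko and K. Yokoyama \cite{kaneko_yokoyama}, through spaces of filters. To put a complete quasi-metric on a $\bpi$-subspace, \cite{kaneko_yokoyama} reproduces the original construction.

Our aim is a direct proof of the theorem as it was first stated, for quasi-metrics. The only auxiliary result is Cantor's lemma on nested balls. We use no extension theorem, equalizer, or intermediate representation of the space, and the new quasi-metric involves neither a series nor a definition by cases. Nothing is lost in generality: the first direction holds inside any countably based $T_0$-space, and the second needs no countable basis. The ideas that we borrow are credited after each proof.

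Section \ref{sec:prelim} fixes the definitions. Sections \ref{sec:necessity} and \ref{sec:sufficiency} prove the two directions, and the characterization itself is Theorem \ref{thm:main}. Section \ref{sec:images}, which is not needed for that theorem, applies the same method to open images and admissible representations.

\section{Preliminaries}\label{sec:prelim}

Our terminology agrees with \cite{debrecht}. A \emph{quasi-metric} on $X$ is a function $d\colon X\times X\to[0,\infty)$ such that $d(x,z)\leq d(x,y)+d(y,z)$, and such that $d(x,y)=d(y,x)=0$ exactly when $x=y$. For $r>0$, the \emph{open} and \emph{closed balls} of radius $r$ about $x$ are
\[B_d(x,r)=\{y \mid d(x,y)<r\},\qquad \overline{B}_d(x,r)=\{y \mid d(x,y)\leq r\}.\]
The open balls generate a $T_0$ topology $\tau_d$, in which the balls of either kind about $x$ form a neighborhood basis at $x$. Restricting $d$ to a subset induces the subspace topology. We write $\widehat{d}$ for the metric $\max\{d(x,y),d(y,x)\}$. Topological terms refer to $\tau_d$ unless $\widehat{d}$ is mentioned. A closed ball need not be a closed set.

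\begin{definition}
A sequence $(x_n)_{n\in\omega}$ in $(X,d)$ is \emph{Cauchy} if for every $\varepsilon>0$ there is $n_0$ such that $d(x_n,x_m)<\varepsilon$ whenever $m\geq n\geq n_0$. We call $d$ \emph{complete} if every Cauchy sequence has a $\widehat{d}$-limit. A space is \emph{completely quasi-metrizable} if its topology is induced by a complete quasi-metric, and \emph{quasi-Polish} if it also has a countable basis.
\end{definition}

\begin{definition}
A subset $Y$ of a space $X$ belongs to $\bpi(X)$ if there are open sets $U_i,V_i$ $(i\geq 1)$ such that
\[Y=\{x\in X \mid (\forall i)\; x\in U_i\Rightarrow x\in V_i\}.\]
\end{definition}

Countably many conditions of the form $x\in U\Leftrightarrow x\in V$, with $U$ and $V$ open, also define a $\bpi$-set, since each is a pair of implications.

The power set $\Pw$ carries the Scott topology, which has as a basis the sets $\{x \mid F\subseteq x\}$ for finite $F\subseteq\omega$. A $T_0$-space with basis $(B_n)_{n\in\omega}$ embeds into $\Pw$ by $x\mapsto\{n \mid x\in B_n\}$.

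\section{Complete subspaces of countably based spaces}\label{sec:necessity}

In this section we prove that complete subspaces are $\bpi$. Given a quasi-metric space, let $\cD_n$ be the family of its closed balls of radius at most $2^{-n}$.

\begin{lemma}\label{lem:cantor}
In a complete quasi-metric space, let $D_0\supseteq D_1\supseteq\cdots$ with $D_n\in\cD_n$. Then there is $y\in\bigcap_n D_n$ such that every neighborhood of $y$ contains some $D_n$.
\end{lemma}
\begin{proof}
Write $D_n=\overline{B}_d(y_n,r_n)$ with $r_n\leq 2^{-n}$. For $m\geq n$ we have $d(y_n,y_m)\leq r_n$, so $(y_n)_{n\in\omega}$ is Cauchy and has a $\widehat{d}$-limit $y$. Letting $m\to\infty$ gives $d(y_n,y)\leq r_n$, that is, $y\in D_n$. Moreover $D_n\subseteq \overline{B}_d(y,\,d(y,y_n)+r_n)$, and these radii tend to zero.
\end{proof}

\begin{theorem}\label{thm:necessity}
If $X$ is a countably based $T_0$-space and $Y\subseteq X$ is completely quasi-metrizable, then $Y\in\bpi(X)$.
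\end{theorem}
\begin{proof}
Fix a compatible complete quasi-metric on $Y$. All balls below are subsets of $Y$. Let $\cB$ be a countable basis for $X$ that contains $X$ and is closed under finite intersections. For $U\in\cB$ and $n\in\omega$, define the open set
\[U[n]=\bigcup\{V\in\cB \mid V\cap Y\subseteq D\subseteq U\text{ for some }D\in\cD_n\}.\]
We show that $Y$ equals the $\bpi$-set
\[P=\{x\in X \mid (\forall U\in\cB)(\forall n\in\omega)\; x\in U\Leftrightarrow x\in U[n]\}.\]

Clearly $U[n]\cap Y\subseteq U$. If $y\in U\cap Y$, then some $D\in\cD_n$ centered at $y$ lies in $U$. This $D$ is a neighborhood of $y$ in $Y$, so $y\in U[n]$. Hence $Y\subseteq P$.

Now let $x\in P$, and list the members of $\cB$ containing $x$ as $U_0,U_1,\ldots$, allowing repetitions. Put $V_0=X$. Given $V_n\in\cB$ with $x\in V_n$, we have $x\in(U_n\cap V_n)[n]$, so there are $V_{n+1}\in\cB$ and $D_n\in\cD_n$ with
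\[x\in V_{n+1}\qquad\text{and}\qquad V_{n+1}\cap Y\subseteq D_n\subseteq U_n\cap V_n.\]
Then $D_{n+1}\subseteq V_{n+1}\cap Y\subseteq D_n$. Let $y\in Y$ be the point given by Lemma \ref{lem:cantor}.

Since $y\in D_n\subseteq U_n$ for all $n$, every member of $\cB$ containing $x$ contains $y$. Conversely, if $y\in U\in\cB$, then $D_n\subseteq U$ for some $n$. Thus $x\in V_{n+1}\subseteq U[n]$, and so $x\in U$ because $x\in P$. As $X$ is $T_0$, we conclude that $x=y\in Y$.
\end{proof}

Shrinking neighborhoods whose centers form a Cauchy sequence already appear in \cite[Theorem 19]{debrecht}, and they underlie the approximation relations of V. Becher and S. Grigorieff \cite{becher_grigorieff}. Chen \cite[Theorem 4.1]{chen} also defines a subspace by equating open sets that have the same trace on it and concludes by the $T_0$-axiom, but he starts from a given $\bpi$ presentation. His description of a Polish space by small basic sets \cite[Section 5]{chen} is the nearest metric analogue. The sets $U[n]$ let us pass from the quasi-metric to the $\bpi$ definition in one step.

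In the last section of \cite{debrecht} it is asked whether Theorem \ref{thm:necessity} holds when $X$ is an arbitrary quasi-metric space. It does not, even if $X$ is complete.

\begin{example}\label{ex:omega1}
\normalfont
On $X=\omega_1$, let $d(\alpha,\beta)=0$ if $\beta\leq\alpha$, and $d(\alpha,\beta)=1$ otherwise. A Cauchy sequence is eventually non-increasing, hence eventually constant, so every subspace of $X$ is complete. (This is an instance of a known fact about posets \cite[Section 1]{goubault_ng}.) The open sets are the initial segments, so every Borel set is countable or has countable complement. The set of limit ordinals is therefore a complete subspace that is not even Borel.
\end{example}

\section{$\bpi$-subspaces of complete quasi-metric spaces}\label{sec:sufficiency}

We turn to the converse, for which no countable basis is required. To preserve the implication $x\in U\Rightarrow x\in V$ in the limit, it is enough to stop Cauchy sequences from escaping $V$. We arrange that, in a small step, the distance to the complement of $V$ can shrink only by a factor close to $1$.

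\begin{theorem}\label{thm:sufficiency}
If $(X,d)$ is a complete quasi-metric space and $Y\in\bpi(X)$, then $Y$ is completely quasi-metrizable.
\end{theorem}
\begin{proof}
Let $Y=\{x \mid (\forall i\geq 1)\; x\in U_i\Rightarrow x\in V_i\}$ with $U_i,V_i$ open, and let $f_i(x)=\inf(\{1\}\cup\{d(x,z) \mid z\notin V_i\})$. Then
\[f_i(x)>0\iff x\in V_i,\qquad\text{and}\qquad f_i(x)\leq d(x,y)+f_i(y).\]
For $x\in X$ and $\varepsilon>0$ define
\[N(x,\varepsilon)=\{y\in X \mid d(x,y)\leq\varepsilon,\text{ and } f_i(x)\leq 2^{\varepsilon}f_i(y)\text{ for }1\leq i\leq 1/\varepsilon\}.\]
These sets increase with $\varepsilon$, cover $X$ for each fixed $x$, and have three properties.
\begin{enumerate}
\item[(a)] \emph{If $y\in N(x,\varepsilon)$ and $z\in N(y,\delta)$, then $z\in N(x,\varepsilon+\delta)$.} Indeed, the bounds on $d$ add, and $f_i(x)\leq 2^{\varepsilon}f_i(y)\leq 2^{\varepsilon+\delta}f_i(z)$ for $i\leq 1/(\varepsilon+\delta)$.
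\item[(b)] \emph{$N(x,\varepsilon)$ is a $\tau_d$-neighborhood of $x$.} Only finitely many $i$ are involved. The $i$-th condition is vacuous if $f_i(x)=0$, and it always holds when $d(x,y)\leq(1-2^{-\varepsilon})f_i(x)$.
\item[(c)] \emph{$N(x,\varepsilon)$ is $\widehat{d}$-closed,} because $d(x,\cdot)$ and each $f_i$ are $\widehat{d}$-continuous.
\end{enumerate}
Put $\rho(x,y)=\inf\{\varepsilon>0 \mid y\in N(x,\varepsilon)\}$. Then $d\leq\rho$ and
\[B_\rho(x,\varepsilon)\subseteq N(x,\varepsilon)\subseteq\overline{B}_\rho(x,\varepsilon).\]
So $\rho$ is a quasi-metric by (a) and (b), and $\tau_\rho=\tau_d$ by (b).

Let $(x_n)_{n\in\omega}$ be a $\rho$-Cauchy sequence in $Y$. It is $d$-Cauchy, so it has a $\widehat{d}$-limit $x\in X$, and $\rho(x,x_n)\to 0$ because $\tau_\rho=\tau_d$. Given $\varepsilon>0$, for all large $n$ we have $x_m\in N(x_n,\varepsilon)$ for every $m\geq n$. By (c),
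\begin{equation}\label{eq:limit}
x\in N(x_n,\varepsilon)\quad\text{for all large }n.
\end{equation}
Thus $\rho(x_n,x)\to 0$ as well, and it remains to see that $x\in Y$. If $x\in U_i$, then for all large $n$ the point $x_n$ lies in $U_i$, hence in $V_i$. Taking $\varepsilon=1/i$ in (\ref{eq:limit}) gives $0<f_i(x_n)\leq 2^{1/i}f_i(x)$ for large $n$, so $x\in V_i$.
\end{proof}

Measuring the distance to the complement of an open set is the classical device of \cite[Theorem 3.11]{kechris}, and it is also used in \cite[Theorem 22]{debrecht}. The step from (c) to (\ref{eq:limit}) is the Bourbaki--Robertson argument for the completeness of a finer uniformity \cite[\S 18.4]{kothe}. The simplification comes from comparing the distances by a factor, instead of subtracting their reciprocals. The condition then makes sense, and is closed, on all of $X$, so points inside and outside $V_i$ need no separate treatment.

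Since subspaces inherit countable bases, Theorems \ref{thm:necessity} and \ref{thm:sufficiency} together give the characterization.

\begin{theorem}[M. de Brecht {\cite[Theorem 23]{debrecht}}]\label{thm:main}
Let $X$ be quasi-Polish and $Y\subseteq X$. Then $Y$ is quasi-Polish if and only if $Y\in\bpi(X)$. \hfill$\square$
\end{theorem}

\begin{corollary}[{\cite[Theorem 24]{debrecht}}]\label{cor:pw}
Up to homeomorphism, the quasi-Polish spaces are the $\bpi$-subspaces of $\Pw$.
\end{corollary}
\begin{proof}
Every quasi-Polish space embeds into $\Pw$, so it suffices to check that $\Pw$ is quasi-Polish. The usual quasi-metric $d(x,y)=\sup\{2^{-k} \mid k\in x\setminus y\}$, with $\sup\emptyset=0$, induces the Scott topology because $B_d(x,2^{-k})=\{y \mid x\cap\{0,\ldots,k\}\subseteq y\}$. Let $(x_n)_{n\in\omega}$ be Cauchy and fix $k$. From some index on, $k\in x_n$ implies $k\in x_m$ for all $m\geq n$, so the truth value of $k\in x_n$ is eventually constant. The set of those $k$ for which it is eventually true is the $\widehat{d}$-limit.
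\end{proof}

\section{Open images and admissible representations}\label{sec:images}

The proof of Theorem \ref{thm:necessity} still works when the balls lie in another space that maps onto $Y$. This gives a common proof of two more results of \cite{debrecht}.

\begin{theorem}\label{thm:factor}
Let $S$ be any space, $Z$ a quasi-Polish space, and $Y$ a $T_0$-space. If $g\colon S\to Z$ and $f\colon Z\to Y$ are continuous and $h=f\circ g$ is an open surjection, then $Y$ is quasi-Polish.
\end{theorem}
\begin{proof}
Fix a compatible complete quasi-metric on $Z$ and a countable basis $\cA$ for $Z$ with $Z\in\cA$. If $U\subseteq Y$ is open and $h(s)\in U$, there is $A\in\cA$ with $g(s)\in A\subseteq f^{-1}(U)$, and then $h(s)\in h(g^{-1}(A))\subseteq U$. So the open sets $h(g^{-1}(A))$ form a countable basis for $Y$, and we may assume $Y\subseteq\Pw$.

Let $\cB$ be a countable basis for $\Pw$. For $A\in\cA$ choose an open $A^*\subseteq\Pw$ with $A^*\cap Y=h(g^{-1}(A))$, taking $Z^*=\Pw$. For $A\in\cA$, $U\in\cB$ and $n\in\omega$, put
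\[W(A,U,n)=\bigcup\{C^* \mid C\in\cA\text{ and }C\subseteq D\subseteq A\cap f^{-1}(U)\text{ for some }D\in\cD_n\}.\]
The sets $C$ occurring here have union $A\cap f^{-1}(U)$, so
\[W(A,U,n)\cap Y=h\big(g^{-1}(A)\cap h^{-1}(U)\big)=A^*\cap U\cap Y.\]
Thus $Y$ is contained in the $\bpi$-set $P$ of all $x$ such that $x\in A^*\cap U\Leftrightarrow x\in W(A,U,n)$ for all $A$, $U$ and $n$.

Let $x\in P$, and list the members of $\cB$ containing $x$ as $U_0,U_1,\ldots$. Starting from $A_0=Z$, use $x\in W(A_n,U_n,n)$ to choose $A_{n+1}\in\cA$ and $D_n\in\cD_n$ with $x\in A_{n+1}^*$ and $A_{n+1}\subseteq D_n\subseteq A_n\cap f^{-1}(U_n)$. The balls $D_n$ decrease, so Lemma \ref{lem:cantor} gives a point $z\in Z$, and $f(z)\in U_n$ for all $n$. Conversely, if $f(z)\in U\in\cB$, then $D_n\subseteq f^{-1}(U)$ for some $n$. Hence $x\in A_{n+1}^*\subseteq W(Z,U,n)$, and so $x\in U$. Therefore $x=f(z)\in Y$. This shows $Y=P$, and Corollary \ref{cor:pw} applies.
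\end{proof}

Assigning open sets $A^*$ of the target to open sets $A$ of the domain is an idea from F. Hausdorff's argument, as adapted in \cite[Lemma 47]{debrecht}, and from E. Michael's tri-quotient maps \cite{michael}. Taking $g$ to be the identity, we get the following.

\begin{corollary}[{\cite[Theorem 40]{debrecht}}]
A $T_0$-space that is the image of a quasi-Polish space under a continuous open map is quasi-Polish. \hfill$\square$
\end{corollary}

A continuous partial map $f$ from $\baire$ to $Y$ is an \emph{admissible representation} if every continuous partial map from $\baire$ to $Y$ has the form $f\circ g$ for some continuous partial map $g$ on $\baire$. We use the standard fact that $\delta(p)=\{k \mid (\exists m)\;p(m)=k+1\}$ is an open, surjective, admissible representation of $\Pw$ (see \cite[Chapter 3]{weihrauch}).

\begin{corollary}[{\cite[Theorem 48]{debrecht}}]
A countably based $T_0$-space $Y$ is quasi-Polish exactly when it has an admissible representation whose domain is Polish.
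\end{corollary}
\begin{proof}
Assume $Y\subseteq\Pw$. The restriction $h$ of $\delta$ to $S=\delta^{-1}(Y)$ is an open surjection onto $Y$ and an admissible representation of $Y$. If $Y$ is quasi-Polish, then $Y\in\bpi(\Pw)$ by Theorem \ref{thm:necessity}. So $S$ is $\bpi$ in the metrizable space $\baire$, hence $G_\delta$, hence Polish. Conversely, if $f$ is admissible with Polish domain $Z$, then $h=f\circ g$ for some continuous $g\colon S\to Z$, and Theorem \ref{thm:factor} applies.
\end{proof}

\section{Conclusions}

Each half of the characterization comes down to one definition. The sets $U[n]$ turn a complete quasi-metric into a $\bpi$ definition, and the sets $N(x,\varepsilon)$ turn a $\bpi$ definition into a complete quasi-metric. The countable basis is used only in the first half, to keep the number of conditions countable and to list the neighborhoods of a point. Example \ref{ex:omega1} shows that it cannot be dropped there. That example fails the $T_1$-axiom, and we have not determined whether Theorem \ref{thm:necessity} holds for all $T_1$ quasi-metric spaces $X$.

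\end{document}
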